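# Separability Checking for Presburger μ-Calculi and Graph Neural Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Presburger modalities compare numbers of successors, as in "most successors satisfy φ". They are the logical counterpart of sum aggregation in graph neural networks (GNNs), and they lead beyond first-order logic (FO) and monadic second-order logic (MSO). Preservation theorems describe the properties that nevertheless stay within these logics, but provide no way to recognize them. We give decision procedures for definability and for the more general problem of separating two properties. For the Presburger μ-calculus, separability in MSO and in FO are both ExpTime-complete. Separators can be taken from the graded μ-calculus and from graded modal logic, respectively. For Presburger modal logic and for GNNs with truncated ReLU activation, FO-separability is PSpace-complete, on directed and on undirected graphs. For GNNs with arbitrary piecewise linear activation, such as ReLU, FO-definability on directed graphs is decidable.

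## 1 Introduction

Graded modalities compare the number of successors satisfying a formula with a constant. Presburger modalities [DL10] compare such numbers with each other. They occur in description logics with cardinality constraints [BD19] and in query languages for trees [SSM08], and they capture GNNs with sum aggregation and truncated activation [BLMT24, NSST24]. Combined with fixpoints, they describe processes such as cascades under the majority rule.

The boundary between the two kinds of counting is well understood semantically. A first-order property is computed by a GNN exactly if it is expressible in graded modal logic [BKM+20, Ott19]. On trees, MSO has the expressive power of the graded μ-calculus [Wal02, JL01]. These theorems do not tell us whether a *given* network or formula lies within FO or MSO, and so can be replaced with a description that only uses counting thresholds. To the best of our knowledge, it has been open whether this is decidable.

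We settle this question. Where possible we treat *separability*: given φ and ψ, is there a formula of the target logic that follows from φ and excludes ψ? Definability is the case ψ = ¬φ. Our results are as follows.

1. For the Presburger μ-calculus, MSO-separability and FO-separability are ExpTime-complete. The answers are the same over finite graphs as over all finitely branching graphs (Theorems 5.2 and 5.3).
2. For Presburger modal logic and GNNs with truncated ReLU activation, FO-separability is PSpace-complete, over directed and over undirected graphs (Theorem 6.1).
3. For GNNs with any rational piecewise linear activation, FO-definability over directed graphs is decidable (Theorem 6.2).

The lower bounds already hold for definability.

The obvious obstruction to separability is a pair of models that are bisimilar when counting up to a large threshold $k$. Many nodes of one model may then correspond to one node of the other, so a direct search has to handle sets of automaton states and takes doubly exponential time. We show that a much more rigid obstruction always exists: a *single* graph with two systems of edge multiplicities, which differ only where both are at least $k$. The reason is that a separator is free to count further than $k$. The existence of such a graph is a satisfiability problem, whose one-step version is a small integer program.

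**Overview of the material.** Section 2 fixes the logics and states the main results that we import. Section 3 introduces the obstructions, called *witnesses*, and shows how to find them. In Section 4 we construct a separator from the absence of witnesses. Section 5 proves the converse and derives the complexity bounds. Section 6 deals with GNNs.

**Related Work.** Otto [Ott99] showed how to decide whether a formula of the ordinary μ-calculus has a fixpoint-free equivalent. Jung and Kołodziejski [JK25] solved the corresponding separation problem. Our Lemma 4.3 adapts the depth argument used in this line of work. Kuijer et al. [KTWZ25] study separation of graded formulae by formulae without any counting, which is coNExpTime-complete or harder in the logics they consider. The inputs in these papers already lie in MSO.

For arithmetic inputs, Baader and De Bortoli [BD19] characterize the first-order fragment of a description logic with cardinality constraints. The depth-one case of our problem is a close relative of recognizable separability of semilinear sets [CG06, CKZ25]. Emptiness and verification of GNNs are studied in [BLMT24, NSST24]; see also the survey [KL26]. The semilinear description of feature vectors in Theorem 6.2 follows [BLMT24].

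Our ExpTime bounds use the satisfiability theorem of Hausmann and Schröder [HS24] for coalgebraic μ-calculi. The use of integer Carathéodory bounds for one-step satisfiability follows Kupke et al. [KPS22].

## 2 The Presburger μ-Calculus

**Graphs.** Nodes are labelled with subsets of a finite set of atoms. Graphs are directed unless stated otherwise. They may be infinite, but every node has finitely many successors.

A *weighted graph* has, in place of an edge relation, a function $w\colon V\times V\to\mathbb N$ such that each $w(v,-)$ has finite support. We put $w(v,D)=\sum_{u\in D}w(v,u)$, and regard graphs as weighted graphs with weights 0 and 1. The *unravelling* at $v$ is the tree whose root has the label of $v$ and, for each $u$, has $w(v,u)$ copies of the unravelling at $u$ as immediate subtrees.

**Syntax and semantics.** The formulae of the *Presburger μ-calculus* μPML are given by

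$$\varphi::=\bot\mid\top\mid p\mid\neg p\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid X\mid\mu X.\varphi\mid\nu X.\varphi\mid \textstyle\sum_{i=1}^n a_i\,\#\varphi_i\ge b\,\#\top+c$$

where $a_i\in\mathbb N$ and $b,c\in\mathbb Z$ are written in binary. The last formula holds at $v$ if

$$\textstyle\sum_i a_i\,w(v,[\![\varphi_i]\!])\ge b\,w(v,V)+c.$$

This modality is monotone, so fixpoints have their usual meaning. Its negation is
$$\textstyle\sum_i a_i\,\#\neg\varphi_i\ge(\sum_i a_i-b)\,\#\top-c+1,$$
so closed formulae are closed under negation. Since $\#\varphi=\#\top-\#\neg\varphi$, all linear inequalities over closed formulae are expressible, and we use them freely. Truth is invariant under unravelling.

*Presburger modal logic* PML is the fixpoint-free fragment. The *graded μ-calculus* μGML admits only the modalities $\#\varphi\ge c$ and their duals, and *graded modal logic* GML is its fixpoint-free fragment. The standard translation takes μGML into MSO and GML into FO. We write $\Diamond\varphi$ for $\#\varphi\ge1$.

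**Model checking games.** The game for φ has positions $(v,\chi)$, where χ is a subformula. Player ∃ picks disjuncts, player ∀ picks conjuncts, fixpoints are unfolded, and literals end the play. At a modality, ∃ picks sets $D_1,\dots,D_n$ of nodes such that

$$\textstyle\sum_i a_i\,w(v,D_i)\ge b\,w(v,V)+c,\tag{1}$$

and ∀ moves to some $(u,\varphi_i)$ with $u\in D_i$. Infinite plays are decided by the usual parity condition. The formula holds at $v$ iff ∃ wins from $(v,\varphi)$, and she then has a positional winning strategy [HS24, Section 3]. Weights enter the game only through (1).

**Definition 2.1 (Separability).** A formula α *separates* φ from ψ over a class of graphs if, at every node of every graph in the class, φ implies α and α implies ¬ψ. It *defines* φ if it separates φ from ¬φ. Separators in FO or MSO have one free first-order variable.

**Example 2.2.**

1. The formula $\mu X.\,p\vee(2\#X\ge\#\top+1)$ describes the nodes reached by a majority cascade that starts at the $p$-nodes.
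2. The formula $(3\#p>2\#q)\wedge(\#p\le10)$ compares two counts but is definable in GML, because it bounds both of them.
3. The formula $\nu Y.\mu X.\,((\#p>\#q)\wedge\Diamond Y)\vee\Diamond X$ says that some path contains infinitely many nodes with more $p$-successors than $q$-successors.

We rely on the following two theorems.

**Theorem 2.3 ([HS24, Sections 5 and 6]).** *Consider a μ-calculus interpreted over coalgebras for a set functor $F$, whose modalities are closed under duals and given by monotone predicate liftings. Every satisfiable formula has a model with finitely many states. Satisfiability is in ExpTime, provided that the following one-step problem can be solved in time exponential in the size of γ alone.*

*The input is a conjunction γ of modalities applied to pairwise distinct propositional variables, and a set Θ of truth assignments to these variables. The question is whether some element of $F\Theta$ satisfies γ, where each variable denotes the set of assignments that make it true.*

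**Theorem 2.4 ([Wal02, JL01]).** *Over trees, every MSO sentence is equivalent to a μGML formula evaluated at the root.*

## 3 Double Graphs and One-Step Satisfiability

We fix closed μPML formulae φ and ψ of total size $n$. For $x,y,k\in\mathbb N$, we write $x\approx_k y$ if $\min(x,k)=\min(y,k)$. This equivalence is compatible with addition and becomes finer as $k$ grows.

**Definition 3.1 (Witnesses).** A *double graph* is a labelled set of nodes with a root and two weight functions $w_1,w_2$. Its edges are the pairs that have positive weight under at least one of them, and we discard nodes that are unreachable from the root. A node $v$ is *$k$-close* if $w_1(v,u)\approx_k w_2(v,u)$ for all $u$.

For $d\in\mathbb N\cup\{\infty\}$, a *$(k,d)$-witness* for $(\varphi,\psi)$ is a double graph such that

- all nodes at distance less than $d$ from the root are $k$-close, and
- the root satisfies φ under $w_1$ and ψ under $w_2$.

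Passing to the tree of paths, with both weights kept on each edge, turns a witness into a witness that is a *double tree*.

**Example 3.2.** Let φ be the last formula of Example 2.2. Take an unlabelled root with a loop of weights $(1,1)$, an edge of weights $(k+1,k)$ to a $p$-leaf, and an edge of weights $(k,k)$ to a $q$-leaf. This is a $(k,\infty)$-witness for $(\varphi,\neg\varphi)$. In a tree, replacing finitely many positive weights by other positive weights never affects φ. So a tree-shaped witness may need infinitely many discrepancies.

The next lemma contains all the arithmetic needed for μPML.

**Lemma 3.3 (One-step solutions).** *There is a polynomial $P$ with the following property. Let $U$ be a finite set, and consider a system*

$$\textstyle\sum_{u\in U}\big(w_1(u)A_u+w_2(u)B_u\big)\ge C$$

*in unknowns $w_1,w_2\colon U\to\mathbb N$, where the entries of $A_u,B_u,C\in\mathbb Z^m$ have at most $s$ bits. Put $N=P(m+s)$. Suppose that there is a $k$-close solution, that is, one with $w_1(u)\approx_kw_2(u)$ for all $u$.*

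*(a) There is a $k$-close solution that vanishes outside at most $N$ elements of $U$ and whose values have at most $P(m+s+\log(k+1))$ bits.*

*(b) If $k\ge2^N$, then there is a $k'$-close solution for every $k'\in\mathbb N$.*

*Proof.* We use the theorem of Eisenbrand and Shmonin [ES06]. It says that a non-negative integer combination of vectors in $\mathbb Z^m$ with entries of absolute value at most $M$ is such a combination of at most $2m\log(4mM)$ of these vectors.

Put $z_u=\min(w_1(u),w_2(u))$, $x_u=w_1(u)-z_u$ and $y_u=w_2(u)-z_u$. The left-hand side of the system equals

$$\textstyle\sum_u z_u(A_u+B_u)+\sum_u(x_uA_u+y_uB_u).$$

Apply the theorem to the vectors that occur in the second sum with non-zero coefficient. We obtain new coefficients $x'_u,y'_u$, supported on a set $L$ of polynomial size. Every $u\in L$ has $w_1(u)\ne w_2(u)$, and hence $z_u\ge k$.

From the first sum, set aside $k(A_u+B_u)$ for each $u\in L$. Apply the theorem to the remainder, obtaining coefficients $z'_u$ with polynomial support. Now assign the weights

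- $(z'_u+k+x'_u,\;z'_u+k+y'_u)$ to $u\in L$, and
- $(z'_u,z'_u)$ to $u\notin L$.

This is a $k$-close solution with the same left-hand side. Its support $U'$ has size polynomial in $m+s$.

Consider the integer program whose variables are the weights on $U'$ and one further variable κ. Its constraints are the given system, non-negativity, $w_1(u)=w_2(u)$ for $u\notin L$, and $w_1(u),w_2(u)\ge\kappa$ for $u\in L$. Its size is polynomial in $m+s$, and it has a solution with $\kappa=k$.

Feasible integer programs have solutions of polynomial bit size, and finite optima have polynomial bit size [Sch86, Section 17.1]. Adding the constraint $\kappa\ge k$ gives (a). For large enough $P$, the maximum of κ is either below $2^N$ or infinite, which gives (b). ∎

**Lemma 3.4 (Finding witnesses).** *Given φ, ψ, $k\in\mathbb N$ and $d\in\mathbb N\cup\{\infty\}$, with numbers in binary, the existence of a $(k,d)$-witness is decidable in exponential time. If there is one, then there is a finite one.*

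*Proof.* Let $FX$ consist of all tuples $(\ell,j,w_1,w_2)$, where $\ell$ is a set of atoms, $j\in\mathbb N$, and $w_1,w_2\colon X\to\mathbb N$ have finite support and satisfy $w_1(x)\approx_jw_2(x)$ for all $x$. On maps, $F$ sums weights over fibres. This is well defined because $\approx_j$ is compatible with addition. An $F$-coalgebra thus carries two weight functions, and each node declares a number $j$ for which it is $j$-close.

We use the following modalities, together with their duals:

- the atoms;
- nullary modalities $\mathsf{close}_i$, which say that $j\ge i$;
- two copies of each Presburger modality, one reading $w_1$ and one reading $w_2$.

All of them are monotone predicate liftings.

Given a one-step problem $(\gamma,\Theta)$, first check that its nullary literals are consistent, and take the least $j$ that they allow. This is optimal because $\approx_j$ becomes finer with $j$. The remaining literals form a system as in Lemma 3.3 with $U=\Theta$. By Lemma 3.3(a), it suffices to try polynomially many elements of Θ with weights of polynomial bit size. Since $|\Theta|$ is at most exponential in the size of γ, this takes exponential time. So Theorem 2.3 applies.

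Write $\varphi^1$ and $\psi^2$ for the formulae read with the first and second copies of the modalities. Let $\Box\chi$ be the conjunction of both copies of $\#\chi\ge\#\top$. A $(k,\infty)$-witness exists iff

$$\varphi^1\wedge\psi^2\wedge\nu X.(\mathsf{close}_k\wedge\Box X)$$

is satisfiable.

For finite $d$, use fresh atoms as a binary counter. Replace the last conjunct with a formula of polynomial size that says:

- the counter is initially $d$;
- every reachable node with counter $i>0$ satisfies $\mathsf{close}_k$, and all its successors have counter $i-1$.

Every model is a $(k,d)$-witness. Conversely, a tree-shaped witness becomes a model if nodes at depth $i<d$ get counter $d-i$ and declare $k$, and all other nodes get counter 0 and declare 0. Both claims now follow from Theorem 2.3. ∎

**Lemma 3.5 (Raising the threshold).** *One can compute in polynomial time a number $K\ge1$, in binary, such that the following holds for all $d\in\mathbb N\cup\{\infty\}$. If there is a $(K,d)$-witness, then there is a $(k,d)$-witness for every $k$.*

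*Proof.* Given a witness, fix positional winning strategies of ∃ for φ under $w_1$ and for ψ under $w_2$. At a node $v$, they prescribe at most $n$ modal moves. The legality conditions (1) for these moves form a system as in Lemma 3.3, where $U$ is the set of successors of $v$ and $m,s$ are polynomial in $n$. Let $K=2^N$ for the resulting bound $N$.

At each node at distance less than $d$ from the root, replace the outgoing weights by a $k$-close solution of its system, using Lemma 3.3(b). Both strategies remain legal and hence remain winning. No edges are added, so distances do not decrease. ∎

## 4 Tree Automata and Separators

**Definition 4.1 (Tree automata).** An *automaton* $\mathcal A$ has a finite set $Q$ of states, a set of initial states, and a parity condition. For each state $q$ and label $\ell$, it has an arbitrary set $\Delta(q,\ell)$ of functions $Q\to\mathbb N$.

Automata read weighted trees, ignoring edges of weight 0 and everything below them. A *run* assigns states to nodes so that $\beta_v\in\Delta(q,\ell)$ for every node $v$ with state $q$ and label $\ell$. Here $\beta_v(r)$ is the total weight of the children of $v$ that have state $r$. A tree is *accepted from $q$* if it has a run with root state $q$ in which all infinite branches satisfy the parity condition. It is *accepted* if it is accepted from an initial state.

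The following is the standard simulation construction.

**Lemma 4.2 (Automata for formulae).** *For every closed μPML formula φ, there is an automaton with $2^{\mathrm{poly}(|\varphi|)}$ states that accepts exactly the weighted trees whose root satisfies φ.*

*Proof.* We record a positional strategy of ∃ by attaching a *letter* to each node $v$. It consists of

- the label of $v$;
- the set of subformulae that plays may reach at $v$;
- the disjuncts chosen at $v$;
- the pairs $(\chi,i)$ such that $v$ belongs to the set $D_i$ chosen at its parent for the modal subformula χ.

There are exponentially many letters. The record must be closed under the moves of the game, its modal moves must be legal, and ∃ must win all plays that stay at one node. At each node, these conditions depend only on its letter and on the total weight of its children with each letter.

Every other play follows an infinite branch. A nondeterministic Büchi word automaton with polynomially many states can read the letters on a branch and guess a play that ∃ loses. Determinizing and complementing it [Pit07] yields a parity automaton with exponentially many states. Our tree automaton guesses the letters, checks the local conditions, and runs this word automaton along every branch. ∎

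A *$(k,d)$-witness for automata* $(\mathcal A,\mathcal B)$ is a double tree whose nodes at depth less than $d$ are $k$-close, and which is accepted by $\mathcal A$ under $w_1$ and by $\mathcal B$ under $w_2$.

**Lemma 4.3 (Depth bound).** *Let $k\ge1$ and $D\ge|Q_{\mathcal A}|\cdot|Q_{\mathcal B}|$. If $(\mathcal A,\mathcal B)$ has a $(k,D)$-witness, then it has a $(k,d)$-witness for every finite $d$.*

*Proof.* Let $R_d$ be the set of pairs $(q,r)$ that have a $(k,d)$-witness when $q$ and $r$ are taken as the initial states. Clearly $R_{d+1}\subseteq R_d$.

We claim that $(q,r)\in R_{d+1}$ iff there are a label $\ell$ and $k$-close weights $w_1,w_2\colon R_d\to\mathbb N$ such that the first marginal of $w_1$ lies in $\Delta_{\mathcal A}(q,\ell)$ and the second marginal of $w_2$ lies in $\Delta_{\mathcal B}(r,\ell)$.

Given a witness, every child of the root has a state in both runs, since $k\ge1$. Add up the weights of the children with the same pair of states. Conversely, given such weights, attach to a root labelled $\ell$ one $(k,d)$-witness for each pair in their support.

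Thus $R_{d+1}$ is determined by $R_d$, and the decreasing sequence is constant from $D$ on. ∎

We come to the main construction. Note that the counting threshold of the separator is larger than $k$.

**Lemma 4.4 (Rounding).** *Let $k\ge1$ and $d\in\mathbb N\cup\{\infty\}$, and suppose that $(\mathcal A,\mathcal B)$ has no $(k,d)$-witness. Then some MSO-definable class of unweighted trees contains every tree accepted by $\mathcal A$ and no tree accepted by $\mathcal B$. If $d$ is finite, membership depends only on the nodes of depth at most $d$.*

*Proof.* Put $h=k\cdot|Q_{\mathcal B}|$ and

$$\Delta^+(q,\ell)=\{\beta\mid\text{there is }\beta'\in\Delta_{\mathcal A}(q,\ell)\text{ with }\beta(r)\approx_h\beta'(r)\text{ for all }r\}.$$

For $d=\infty$, let $\mathcal L$ be the class of trees accepted when $\Delta^+$ replaces $\Delta_{\mathcal A}$.

For finite $d$, let $\mathcal L$ consist of the trees whose nodes of depth at most $d$ can be assigned states of $\mathcal A$ as follows. The root has an initial state, and $\Delta^+$ is obeyed at depths less than $d$. Moreover, whenever a node at depth $d$ has label $\ell$ and state $q$, some weighted tree with root label $\ell$ is accepted by $\mathcal A$ from $q$.

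In both cases $\mathcal L$ contains all trees accepted by $\mathcal A$. It is MSO-definable because $\Delta^+$ only counts up to $h$.

Suppose that some $T\in\mathcal L$ is accepted by $\mathcal B$. Let ρ be the state assignment showing that $T\in\mathcal L$, and let σ be an accepting run of $\mathcal B$. We build a $(k,d)$-witness in three steps.

*Pruning.* Proceed downwards from the root through the depths less than $d$. At a node $v$, keep one child $u$ for each pair $(\rho(u),\sigma(u))$ that occurs, and delete the other children with their subtrees. Let $w_2(v,u)$ be the number of original children with the same pair as $u$. Under $w_2$, the numbers of children in each state are as in $T$, for both ρ and σ. Every remaining branch is a branch of $T$.

*Reweighting.* Let $v$ be a remaining node of depth less than $d$, with label $\ell$. Let β count its children by their ρ-states, under $w_2$. Choose $\beta'\in\Delta_{\mathcal A}(\rho(v),\ell)$ with $\beta(q)\approx_h\beta'(q)$ for all $q$. We define $w_1$ separately on the children of each ρ-state $q$.

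If $\beta(q)=\beta'(q)$, put $w_1=w_2$ on these children. Otherwise both numbers are at least $h$. At most $|Q_{\mathcal B}|$ remaining children have ρ-state $q$, so one of them, $u_0$, has $w_2(v,u_0)\ge k$. Give each of the others the weight $w_1(v,u)=\min(w_2(v,u),k)$. Give $u_0$ the weight needed to reach the total $\beta'(q)$. Then

$$w_1(v,u_0)\ge h-k(|Q_{\mathcal B}|-1)=k.$$

So $v$ is $k$-close, and ρ obeys $\Delta_{\mathcal A}$ at $v$ under $w_1$.

*Grafting.* Suppose $d$ is finite, and let $v$ be a remaining node at depth $d$. Give all edges below $v$ the weights $(0,1)$. Choose a weighted tree that is accepted by $\mathcal A$ from $\rho(v)$ and has the same root label as $v$. Identify its root with $v$, using its weights as $w_1$ and 0 as $w_2$.

The resulting double tree is accepted by $\mathcal A$ under $w_1$ and by $\mathcal B$ under $w_2$. It is a $(k,d)$-witness, which contradicts the hypothesis. ∎

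For separators without fixpoints, we need standard facts about MSO on finite trees.

**Lemma 4.5 (Trees of bounded height).** *Let α be an MSO sentence about rooted trees.*

*(a) There is $k$ such that α does not distinguish the two unravellings of any finite double tree whose nodes are all $k$-close.*

*(b) For every $d\in\mathbb N$, some GML formula holds at exactly those nodes whose unravelling, cut off below depth $d$, satisfies α.*

*(c) Claim (b) also holds over undirected graphs for the non-backtracking unravelling, that is, the tree of walks that never immediately reverse an edge.*

*Proof.* The *type* of a tree is its MSO theory up to the quantifier rank of α. There are finitely many types. By the composition method (see, e.g., [EGT16]), there is $k$ such that the type of a finite tree is determined by its root label and by the numbers of its immediate subtrees of each type, counted up to $k$. Claim (a) follows by induction on height, and (b) by induction on $d$.

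For (c), let $t_0(v)$ be the label of $v$. Let $t_j(v)$ consist of this label and the numbers of neighbours with each value of $t_{j-1}$, counted up to $k+1$. Each $t_j$ has finitely many values, all definable in GML, and $t_j$ determines $t_{j-1}$.

Consider the non-backtracking unravelling at $v$, cut off below depth $j$, with one neighbour $u$ omitted. We claim that its type is determined by $t_j(v)$ and $t_j(u)$. This is clear for $j=0$. For $j>0$, by induction, the type of the subtree at a neighbour $x\ne u$ is determined by $t_{j-1}(x)$ and $t_{j-1}(v)$. The numbers of such $x$ with each value of $t_{j-1}$, counted up to $k$, can be read off from $t_j(v)$ by discounting $u$. This proves the claim.

The same step without an omitted neighbour shows that $t_d(v)$ determines the type of the whole tree. ∎

## 5 Separability Checking

We next show that witnesses rule out separators, even over finite graphs.

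**Lemma 5.1 (Indistinguishability).**

*(a) If $(\varphi,\psi)$ has a $(k,\infty)$-witness for every $k$, then no MSO formula separates φ from ψ over finite graphs.*

*(b) If it has a $(k,d)$-witness for all finite $k$ and $d$, then no FO formula separates φ from ψ over finite graphs.*

*Proof.* By Lemma 3.4, we may use finite witnesses. Such a witness yields finite graphs $G_1,G_2$ as follows. The graph $G_j$ has a node $r$, which is a copy of the root. For $1\le i\le w_j(u,v)$, it has a node $(u,v,i)$, which is a copy of $v$. Copies inherit labels, and every copy of $u$ has an edge to every node $(u,v,i)$.

The unravelling of $G_j$ at $r$ is that of the witness under $w_j$. So $r$ satisfies φ in $G_1$ and ψ in $G_2$. Partition the nodes into the *classes* $\{r\}$ and $C_{uv}=\{(u,v,i)\mid 1\le i\le w_j(u,v)\}$. Labels and edges depend only on the classes of the nodes involved.

(a) Let α have quantifier rank $q$, and take a $(2^q,\infty)$-witness. Corresponding classes have $\approx_{2^q}$-related sizes. In the Ehrenfeucht–Fraïssé game for MSO, refine the classes by the sets and elements chosen so far. Duplicator maintains that, with $j$ rounds left, corresponding cells have $\approx_{2^j}$-related sizes.

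She can do so because, if two numbers are $\approx_{2^j}$-related and one is split into two summands, then the other can be split into $\approx_{2^{j-1}}$-related summands. A chosen element is matched by an element of the corresponding cell. Hence α has the same value at $r$ in both graphs and does not separate.

(b) By Gaifman's theorem [Gai82], an FO formula $\alpha(x)$ is equivalent to a Boolean combination of sentences and of formulae that refer only to the radius-$e$ neighbourhood of $x$, for some $e$. Let $q$ bound their quantifier ranks, and take a finite $(2^q,d)$-witness with $d=e+1$.

Replace it by the reachable part of its product with levels $0,\dots,d$, where the root has level 0 and edges lead from level $i$ to level $\min(i+1,d)$. The radius-$e$ neighbourhood of $r$ in $G_j$ then consists exactly of the copies of nodes at levels at most $e$. The classes in these neighbourhoods have $\approx_{2^q}$-related sizes. By the argument for (a), the neighbourhoods satisfy the same formulae of rank $q$.

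Thus α has the same value at the two roots of the disjoint union of $G_1$ and $G_2$. One root satisfies φ and the other satisfies ψ, so α does not separate. ∎

Let $K$ be as in Lemma 3.5. Let $D=2^{\mathrm{poly}(n)}$ bound the product of the numbers of states of the automata for φ and ψ from Lemma 4.2.

**Theorem 5.2 (Characterization).** *The following are equivalent:*

1. *A μGML formula separates φ from ψ over all graphs.*
2. *An MSO formula separates φ from ψ over finite graphs.*
3. *There is no $(K,\infty)$-witness.*

*The same holds with GML, FO and $(K,D)$ in place of μGML, MSO and $(K,\infty)$.*

*Proof.* In both versions, (1) implies (2) by the standard translation.

For (2)⇒(3), we argue by contraposition. A $(K,\infty)$-witness yields $(k,\infty)$-witnesses for all $k$ by Lemma 3.5. A $(K,D)$-witness yields $(k,d)$-witnesses for all finite $k,d$ by Lemmas 4.3 and 3.5. In either case, Lemma 5.1 applies.

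For (3)⇒(1), Lemma 4.4 provides an MSO separator over trees. In the first version, Theorem 2.4 turns it into a μGML formula. In the second, it depends only on the nodes of depth at most $D$, and Lemma 4.5(b) turns it into a GML formula. By invariance under unravelling, the resulting formula separates over all graphs. ∎

Separability in MSO or FO over *all* graphs lies between the respective conditions (1) and (2), and so is equivalent to them as well.

**Theorem 5.3 (Complexity).** *For μPML, separability and definability in each of MSO, μGML, FO and GML are ExpTime-complete.*

*Proof.* The numbers $K$ and $D$ have polynomially many bits, so the upper bounds follow from Theorem 5.2 and Lemma 3.4.

For hardness, let θ be a formula of the ordinary μ-calculus, whose satisfiability problem is ExpTime-hard [FL79]. Let $a,p,q$ be fresh atoms. Obtain θ′ by restricting all modalities in θ to successors satisfying $a$, and put

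$$\varphi=\theta'\wedge(\#p>\#q).$$

If θ is unsatisfiable, then φ is equivalent to ⊥ and hence definable in all four logics.

Otherwise, take a tree model of θ in which $a$ holds everywhere and $p,q$ hold nowhere, with weights $(1,1)$. Attach to its root a $p$-leaf with weights $(k+1,k)$ and a $q$-leaf with weights $(k,k)$, neither satisfying $a$. For every $k$, this is a $(k,\infty)$-witness for $(\varphi,\neg\varphi)$. So φ is definable in none of the four logics. ∎

**Remark 5.4 (Computing separators).** A formula χ is satisfiable iff $(\chi,\chi)$ has a $(0,0)$-witness. Lemma 3.4 therefore lets us test whether a given graded formula separates φ from ψ. When a separator exists, one can thus be found by enumeration.

## 6 Separability for Graph Neural Networks

Graphs in this section are finite. Undirected graphs have a symmetric, irreflexive edge relation.

A *GNN* with $L$ layers starts from the 0/1-vector $h_0(v)$ that encodes the label of $v$, and computes

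$$h_i(v)=f\Big(C_i\,h_{i-1}(v)+A_i\sum_{u\text{ successor of }v}h_{i-1}(u)+b_i\Big)\qquad(1\le i\le L).$$

The matrices and vectors are rational. The activation $f$ is piecewise linear with rational data, and is applied to each coordinate. The network *accepts* $v$ if the first coordinate of $h_L(v)$ is positive. It is *truncated* if $f(x)=\min(1,\max(0,x))$. PML formulae translate into truncated GNNs in polynomial time, with one coordinate for each subformula [BKM+20, NSST24].

The *profile* of $v$ is the tuple $(h_0(v),\dots,h_L(v))$. We can compute a common denominator for all entries of all profiles, and so treat profiles as integer vectors. By induction on layers, profiles are the only assignment of vectors to nodes that satisfies the equations above.

The verdict at $v$ equals the verdict at the root of the unravelling at $v$, cut off below depth $L$. In the undirected case, we use the non-backtracking unravelling and read it as an undirected graph.

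**Theorem 6.1 (Truncated networks).** *For truncated GNNs, and for PML, separability in GML, FO and MSO coincide. Separability and definability are PSpace-complete. This holds both over directed and over undirected graphs.*

*Proof.* Let $L$ bound the numbers of layers of the two networks. Their profiles have polynomial bit size, because the entries lie in $[0,1]$ and the common denominator has polynomially many bits.

Fix a candidate profile for a node. Its correctness is a system of polynomially many linear inequalities in the sum of the successors' profiles. Indeed, an entry 0 requires the argument of $f$ to be at most 0, an entry 1 requires it to be at least 1, and any other entry fixes it exactly.

For each network, consider the automaton that guesses at each node its depth, its profile and the profile of its parent. It checks the label and the inequalities, including the parent's profile in the sum in the undirected case. It forbids children at depth $L$ and checks the verdict at the root. This automaton accepts exactly the weighted trees of height at most $L$ whose unravelling is accepted by the network. Reversing the test at the root handles complements, so the argument also covers definability.

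By Lemma 3.3(b), there is a number $K\ge1$ with polynomially many bits such that a $(K,\infty)$-witness for these automata gives a $(k,\infty)$-witness for every $k$. To obtain it, change the weights at each node while keeping all profiles. So if a $(K,\infty)$-witness exists, Lemma 4.5(a) excludes an MSO separator. If none exists, Lemma 4.4 and Lemma 4.5(b) or (c) yield a GML separator.

We search for a witness recursively. Given the two states of a node, guess polynomially many children, their pairs of states, and $K$-close weights of polynomial bit size. This suffices by Lemma 3.3(a). Check both transitions, and then process the children one after another. The recursion has depth at most $L$, so the problem is in PSpace by Savitch's theorem.

For hardness, let θ be a formula of the basic modal logic K, whose satisfiability problem is PSpace-hard [Lad77]. Obtain θ′ by restricting each modality at nesting depth $j\ge1$ to successors satisfying a fresh atom $a_j$.

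A tree model of θ, with $a_j$ true exactly at depth $j$, satisfies θ′ whether it is read as directed or as undirected. Conversely, in any model of θ′, the walks $v_0v_1\dots$ from the satisfying node with $a_j$ true at $v_j$ for $j\ge1$ form a tree model of θ. As in Theorem 5.3, the PML formula $\theta'\wedge(\#p>\#q)$ is therefore definable iff θ is unsatisfiable. ∎

With an unbounded activation there may be infinitely many profiles, so Lemma 4.4 is not available. For definability, however, we can change one multiplicity at a time.

**Theorem 6.2 (Piecewise linear networks).** *For arbitrary GNNs over directed graphs, definability in GML, FO and MSO coincide and are decidable.*

*Proof.* Call $k\ge1$ *critical* if there is a tree of height at most $L$ in which some node has at least $k$ isomorphic immediate subtrees, and adding one more copy changes the verdict at the root. If $k+1$ is critical, then so is $k$. If the network is MSO-definable, then some $k$ is not critical, by Lemma 4.5(a).

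Conversely, suppose that $k$ is not critical. In a tree of height at most $L$, work upwards from the leaves and delete copies until no node has more than $k$ isomorphic immediate subtrees. This preserves the verdict and leads to one of finitely many *reducts*. The reduct of a tree is determined by its root label and by the numbers of immediate subtrees with each reduct, counted up to $k$. By induction on height, each reduct is described by a GML formula. So the network is GML-definable.

It remains to decide whether infinitely many $k$ are critical. Let $\mathrm{Step}(\ell,s,\pi)$ say that π is the profile of a node with label $\ell$ whose successors' profiles sum to $s$. This relation is definable in Presburger arithmetic.

Let $S_j$ be the set of root profiles of trees of height at most $j$, and let $S_j^*$ be the set of finite sums of its elements. Then $S_{-1}=\emptyset$ and

$$S_j=\{\pi\mid\mathrm{Step}(\ell,s,\pi)\text{ for some }\ell\text{ and some }s\in S_{j-1}^*\}.$$

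Presburger-definable sets are effectively semilinear [GS66], and semilinear sets are effectively closed under the star operation. We can thus compute existential Presburger definitions of Step and of all $S_j$ and $S_j^*$.

Now $k\ge1$ is critical iff, for some depth $i<L$, there exist

- a profile $x\in S_{L-i-1}$, and
- for $0\le j\le i$, labels $\ell_j$, sums $y_j\in S^*_{L-j-1}$ and vectors $\pi_j,\pi'_j$,

such that $\pi_0$ and $\pi'_0$ give different verdicts and

$$\begin{aligned}
&\mathrm{Step}(\ell_i,\,y_i+kx,\,\pi_i), &&\mathrm{Step}(\ell_i,\,y_i+(k+1)x,\,\pi'_i),\\
&\mathrm{Step}(\ell_j,\,y_j+\pi_{j+1},\,\pi_j), &&\mathrm{Step}(\ell_j,\,y_j+\pi'_{j+1},\,\pi'_j)\qquad(j<i).
\end{aligned}$$

Here $x$ is the profile of the copied subtree. The vectors $\pi_j,\pi'_j$ are the profiles on the path from the root to the modified node, before and after the change. The sums $y_j$ account for all other subtrees.

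This is an existential formula of Presburger arithmetic extended with multiplication by the single parameter $k$. For such formulae, it is decidable whether they hold for infinitely many values of the parameter [BGW17, MS25]. ∎

## 7 Conclusion

Whether Presburger counting can be replaced by counting up to a threshold is decidable, and costs no more than satisfiability: it is ExpTime-complete with fixpoints and PSpace-complete without. This makes the first-order characterization of GNNs effective for truncated networks and, on directed graphs, for all piecewise linear networks.

Our arguments do not cover networks with global readout. For unbounded activations, they cover neither separability nor undirected graphs. We also leave open the optimal size of separators.

## References

- [BD19] F. Baader, F. De Bortoli. On the expressive power of description logics with cardinality constraints on finite and infinite sets. FroCoS 2019.
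- [BGW17] T. Bogart, J. Goodrick, K. Woods. Parametric Presburger arithmetic: logic, combinatorics, and quasi-polynomial behavior. *Discrete Analysis*, 2017.
- [BKM+20] P. Barceló, E. Kostylev, M. Monet, J. Pérez, J. Reutter, J. P. Silva. The logical expressiveness of graph neural networks. ICLR 2020.
- [BLMT24] M. Benedikt, C.-H. Lu, B. Motik, T. Tan. Decidability of graph neural networks via logical characterizations. ICALP 2024.
- [CG06] C. Choffrut, S. Grigorieff. Separability of rational relations in A\*×ℕᵐ by recognizable relations is decidable. *Inf. Process. Lett.*, 2006.
- [CKZ25] E. Rojas Collins, C. Köcher, G. Zetzsche. The complexity of separability for semilinear sets and Parikh automata. MFCS 2025.
- [DL10] S. Demri, D. Lugiez. Complexity of modal logics with Presburger constraints. *J. Appl. Logic*, 2010.
- [EGT16] M. Elberfeld, M. Grohe, T. Tantau. Where first-order and monadic second-order logic coincide. *ACM Trans. Comput. Log.*, 2016.
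- [ES06] F. Eisenbrand, G. Shmonin. Carathéodory bounds for integer cones. *Oper. Res. Lett.*, 2006.
- [FL79] M. Fischer, R. Ladner. Propositional dynamic logic of regular programs. *J. Comput. Syst. Sci.*, 1979.
- [Gai82] H. Gaifman. On local and non-local properties. Herbrand Symposium, 1982.
- [GS66] S. Ginsburg, E. Spanier. Semigroups, Presburger formulas, and languages. *Pacific J. Math.*, 1966.
- [HS24] D. Hausmann, L. Schröder. Coalgebraic satisfiability checking for arithmetic μ-calculi. *Log. Methods Comput. Sci.* 20(3), 2024.
- [JK25] J. C. Jung, J. Kołodziejski. Modal separation of fixpoint formulae. STACS 2025.
- [JL01] D. Janin, G. Lenzi. Relating levels of the mu-calculus hierarchy and levels of the monadic hierarchy. LICS 2001.
- [KL26] A. Kuusisto, C. Lutz. Where modal logic meets machine learning: graph neural networks. arXiv:2612.02011.
- [KPS22] C. Kupke, D. Pattinson, L. Schröder. Coalgebraic reasoning with global assumptions in arithmetic modal logics. *ACM Trans. Comput. Log.*, 2022.
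- [KTWZ25] L. Kuijer, T. Tan, F. Wolter, M. Zakharyaschev. Separation and definability in fragments of two-variable first-order logic with counting. LICS 2025.
- [Lad77] R. Ladner. The computational complexity of provability in systems of modal propositional logic. *SIAM J. Comput.*, 1977.
- [MS25] A. Mansutti, M. Starchak. One-parametric Presburger arithmetic has quantifier elimination. MFCS 2025.
- [NSST24] P. Nunn, M. Sälzer, F. Schwarzentruber, N. Troquard. A logic for reasoning about aggregate-combine graph neural networks. IJCAI 2024.
- [Ott99] M. Otto. Eliminating recursion in the μ-calculus. STACS 1999.
- [Ott19] M. Otto. Graded modal logic and counting bisimulation. arXiv:1910.00039.
- [Pit07] N. Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. *Log. Methods Comput. Sci.*, 2007.
- [Sch86] A. Schrijver. *Theory of Linear and Integer Programming*. Wiley, 1986.
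- [SSM08] H. Seidl, T. Schwentick, A. Muscholl. Counting in trees. In *Logic and Automata*, 2008.
- [Wal02] I. Walukiewicz. Monadic second-order logic on tree-like structures. *Theor. Comput. Sci.*, 2002.
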